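\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Folding planar presentations and the width of tangle sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a connected submanifold of $S^3$ can be reimbedded, without changing heights, so that its complement is a union of handlebodies. The answer depends only on maps between finite graphs. It is sometimes negative, already for a genus two handlebody. When a natural map of graphs is onto on fundamental groups, the reimbedding exists and can also be made to trivialize any given arcs in the complement.

Corollary:
\begin{itemize}
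\item Among all links that contain a given tangle, the least width is attained by closing the tangle with a trivial tangle.
\item The same is true of bridge number and of trunk.
\end{itemize}
\end{abstract}

\maketitle

The width of a knot, defined by Gabai \cite{G}, is easy to bound from above and hard to bound from below. One would like to inspect part of a knot and conclude, whatever the rest may be, that the knot is wide. Scharlemann and Schultens \cite{SS} showed that this can be done when the part is a connected summand: $w(K_1\#K_2)\geq \max\{w(K_1),w(K_2)\}$. More generally, a satellite is at least as wide as its pattern. Blair and Tomova \cite{BT} proved that the bound for sums is attained. Davies and Zupan \cite{DZ} obtained the corresponding result for trunk, Guo and Li \cite{GL} bounded the width of a satellite in terms of its companion, and Li \cite{L} proved that a satellite has tunnel number at least that of its pattern. In all of this work the knot exterior is cut along a torus or an annulus.

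A sphere that meets the knot in four or more points is another matter. The tangle on one side can be closed up by a trivial tangle in infinitely many ways. It is conceivable that some knotted tangle on the other side would give a thinner knot than any of these. Blair \cite{B1,B2} has found lower bounds for the bridge number of certain products of tangles. Here we show, with no hypothesis on the sphere or the tangles and with no additive loss, that knotting the other side never helps. Call the union of a tangle $T$ with a trivial tangle a {\em trivial closure} of $T$.

\bigskip

\noindent{\bf Corollary \ref{cor:tangle}} {\it If a link $L$ contains the tangle $T$, then some trivial closure of $T$ has width at most $w(L)$. The same holds for bridge number and for trunk.}

\bigskip

This comes out of a solution to the problem with which \cite{SS} begins. Fox \cite{F} proved that a connected submanifold of $S^3$ can be reimbedded so that its complement is a union of handlebodies. Scharlemann and Schultens asked whether, for a handlebody, this can be done without changing the height function. They proved that it can when a graph $\Gamma$, recording the components of the level sets of the complement, is a tree. We give a necessary and sufficient condition in general (Theorem \ref{thm:criterion}), and we show that the condition can fail:

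\bigskip

\noindent{\bf Theorem \ref{thm:example}} {\it There is a genus two handlebody in $S^3$ that has no height-preserving reimbedding whose complement is a handlebody.}

\bigskip

We keep from \cite{SS} the idea of rebuilding the complement as the exterior of an unknotted graph. To it we add a second graph $\Lambda$, recording the level circles of the boundary, and a map $\Lambda\to\Gamma$. If this map is onto on fundamental groups, it is a composition of folds in the sense of Stallings \cite{St}. Undoing the folds one at a time builds the handlebody. Arcs can be folded too, and this is what produces trivial tangles; the theorem of \cite{SS}, applied to the exterior of a tangle, gives only a tangle whose exterior is a handlebody.

The two graphs are introduced in Section \ref{section:graphs}, and the construction is carried out in Section \ref{section:unfold}. Section \ref{section:heegaard} contains the reimbedding theorems and Section \ref{section:example} the counterexample. The applications to width are in Section \ref{section:width}. They include a satellite inequality for handlebodies of higher genus, but only under a hypothesis on the exterior, which we have not been able to remove.

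\section{Mathematical preliminaries}

Manifolds are compact and orientable. We work smoothly and round corners without comment. The standard height function on $S^3$ is denoted $h$, and its two critical points are the {\em poles}. The letter $h$ also denotes the height function on any other space that carries one, and a map $f$ is {\em height-preserving} if $hf=h$.

\begin{defin}[\cite{SS}]
A {\em planar presentation} of a $3$-manifold $W$ is a function $h:W\to\R$ with no critical points, such that $h|\bdd W$ is a Morse function with distinct critical values and the regular level sets of $h$ are planar surfaces.
\end{defin}

The components of the level sets are called {\em pieces}. We always assume that $W$ and $\bdd W$ are connected and that every piece meets $\bdd W$.

Let $V\subset S^3$ be a connected $3$-dimensional submanifold. Call $V$ {\em generic} if it contains both poles in its interior and $h|\bdd V$ is Morse with distinct critical values. The closure $W$ of a component of $S^3-V$ then has a planar presentation of the kind just described. Indeed, $\bdd W$ is connected because $V$ is connected and closed surfaces separate $S^3$. No level sphere lies in $W$, because it would separate the poles. The requirement on the poles is harmless. One can add to $V$ thin fingers that reach them, and this does not change the complement up to homeomorphism.

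A critical point of $h|\bdd W$ is {\em marked} if it is one of the following:
\begin{enumerate}
\item a maximum where the outward normal points up, or a minimum where it points down;
\item a saddle where two circles below join to form one circle above and the outward normal points down, or the reflection of such a saddle.
\end{enumerate}
These are the external extrema and the unnested saddles of \cite{SS}. At a marked extremum a disk piece appears or disappears. At a marked saddle a band joins two boundary circles, which by planarity lie on different pieces; so two pieces become one, or one becomes two. At an unmarked critical point a piece gains or loses a boundary circle, and the set of pieces does not change. Note that the marking records exactly whether $W$ lies above or below each critical point.

An {\em arc system} $A\subset W$ is a finite, possibly empty, union of disjoint properly embedded arcs on which $h$ is Morse. We require that the heights of the ends of $A$, of the critical points of $h|A$, and of the critical points of $h|\bdd W$ all be distinct. The system is {\em trivial} if its arcs are parallel into $\bdd W$ along disjoint disks.

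Two pairs $(W,A)$ and $(W',A')$ {\em have the same boundary} if there is a height-preserving homeomorphism $\bdd W\cup A\to\bdd W'\cup A'$ that restricts to a diffeomorphism $\bdd W\to\bdd W'$ respecting the markings.

\begin{lemma}\label{lemma:reglue}
Let $W$ be the closure of a complementary component of a generic submanifold of $S^3$, and let $X=\overline{S^3-W}$. Suppose $(W',A')$ has the same boundary as $(W,A)$. Then there is a height-preserving embedding $f:X\cup A\to S^3$ such that
\[(\overline{S^3-f(X)},\,f(A))\cong(W',A').\]
\end{lemma}

\begin{proof}
Attach $W'$ to $X$ by the given diffeomorphism. At each critical point of the common boundary, one of $X$ and $W'$ lies above and the other below. So the two height functions fit together, after the usual smoothing along the seam, with no critical point there. We obtain a function on a closed $3$-manifold whose only critical points are the two poles. Its gradient flow gives a height-preserving homeomorphism onto $S^3$, smooth away from the poles. Restrict this homeomorphism to $X\cup A'$, and identify $A'$ with $A$.
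\end{proof}

\section{Two connectivity graphs}\label{section:graphs}

Let $(W,h)$ be a planar presentation. Collapsing each component of each level set of $h|\bdd W$ to a point gives the Reeb graph $\Lambda$ of $\bdd W$. It has a vertex of valence one for each extremum and a vertex of valence three for each saddle. Some of these vertices are marked.

Collapsing each piece of $W$ to a point gives a graph $\Gamma$, which has the homotopy type of the connectivity graph of \cite{SS}. Its vertices correspond to the marked critical points. Both graphs carry height functions that are strictly monotone on edges, and the inclusion $\bdd W\subset W$ induces a map
\[q:\Lambda\to\Gamma.\]
We record its properties in a definition that refers only to the marked graph $\Lambda$. A vertex of valence one is a {\em leaf}.

\begin{defin}\label{def:admissible}
An {\em admissible quotient} of $\Lambda$ is a height-preserving surjection $q':\Lambda\to\Gamma'$ onto a finite graph, whose height function is strictly monotone on edges, such that
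\begin{enumerate}
\item $q'$ gives a bijection from the marked vertices of $\Lambda$ to the vertices of $\Gamma'$;
\item $q'$ takes a neighborhood of each marked vertex homeomorphically onto a neighborhood of its image;
\item each leaf of $\Gamma'$ has only one preimage.
\end{enumerate}
The quotient is {\em full} if $q'_*:\pi_1(\Lambda)\to\pi_1(\Gamma')$ is onto.
\end{defin}

The description of the critical points in the previous section shows that $q$ is admissible. Other admissible quotients correspond to other ways of grouping the level circles into pieces.

\begin{lemma}\label{lemma:full}
The quotient $q:\Lambda\to\Gamma$ is full in each of these cases:
\begin{enumerate}
\item $W$ is a handlebody (possibly a ball);
\item $W\subset S^3$ and $\pi_1(W)$ does not map onto the free group of rank two.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient map $W\to\Gamma$ has connected fibers, so it is onto on fundamental groups. Its restriction to $\bdd W$ factors through $q$. It therefore suffices to show that $\pi_1(\bdd W)$ maps onto $\pi_1(\Gamma)$.

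In the first case $\pi_1(\bdd W)$ maps onto $\pi_1(W)$. In the second case $\pi_1(\Gamma)$ is trivial or infinite cyclic, and $H_1(\bdd W)\to H_1(W)$ is onto by the Mayer--Vietoris sequence.
\end{proof}

Fix a subdivision of $\Gamma$. A {\em graph over $\Gamma$} is a finite graph $G$ with a map to $\Gamma$ that takes vertices to vertices and edges homeomorphically to edges. Suppose distinct edges $e_1,e_2$ of $G$ leave the same vertex and have the same image. Identifying them, together with their other ends, gives a new graph over $\Gamma$. This operation is a {\em fold}. The following fact is due to Stallings \cite{St}.

\begin{lemma}\label{lemma:stallings}
Let $G$ be a connected graph over $\Gamma$. If $G\to\Gamma$ is onto, and is onto on fundamental groups, then it is a composition of folds.
\end{lemma}

\begin{proof}
Each fold removes an edge, so after finitely many folds the map is locally injective. It is still onto, and onto on fundamental groups. Suppose two vertices have the same image, and join them by a reduced path. Its image is a reduced loop, which is also the image of a reduced loop based at the first vertex. Lifts of paths under a locally injective map are unique, so the two vertices coincide. Hence the map is an isomorphism.
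\end{proof}

\section{Unfolding unknotted graphs}\label{section:unfold}

In this section $\Gamma$ is the target of an arbitrary admissible quotient. We first build a closed manifold $Y$, with a height function and a map $\pi:Y\to\Gamma$, whose regular level sets are unions of spheres.

Over the interior of an edge, $Y$ is the product of $S^2$ with an interval. Over a neighborhood of a leaf it is a ball with a single maximum or minimum. Over a neighborhood of a trivalent vertex it is the usual cobordism between two spheres and their connected sum. On this cobordism it is convenient to use a slightly degenerate function. In place of the single critical point we use the local model
\[h=c\pm\bigl(y^2-z^2+\rho(x)\bigr),\]
where $\rho=0$ on $[-1,1]$ and $x\rho'(x)>0$ elsewhere. The critical set is then the {\em critical segment} $\{|x|\leq1,\ y=z=0\}$.

The purpose of this choice is the following. Near an interior point of a critical segment, as near a regular point, there are coordinates $(x,y,z)$ in which small translations in the $x$-direction preserve $\pi$.

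Now subdivide $\Gamma$. By a {\em lift} of a graph $G$ over $\Gamma$ we mean an embedding $G\subset Y$ that covers the map $G\to\Gamma$ and satisfies two conditions. Each vertex lying over a trivalent vertex of $\Gamma$ is an interior point of the critical segment. Each edge is a smooth arc, transverse to the level sets in its interior and straight near its ends in the local coordinates.

The graph $\Gamma$ itself has a lift, with edges running monotonically from one critical set to the next. The exterior of this lift is a handlebody. Indeed, its regular level sets are unions of disks, and cutting along one disk over each edge leaves a union of balls.

\begin{lemma}\label{lemma:unfold}
Let $G'\to G$ be a fold that identifies edges $e_1,e_2$ to an edge $e$, and suppose that neither end of $e$ lies over a leaf. Let $u$ be the common vertex of $e_1$ and $e_2$, and let $w_1,w_2$ be their other ends. Given a lift of $G$, there are a lift of $G'$ and a disk $\Delta\subset Y$ such that
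\begin{enumerate}
\item $\Delta\cap G'=e_1\cup e_2\subset\bdd\Delta$;
\item $\bdd\Delta=e_1\cup e_2$ if $w_1=w_2$, and otherwise the rest of $\bdd\Delta$ is a short arc from $w_1$ to $w_2$;
\item $G'\cup\Delta$ is obtained from $G$ by thickening $e$ to $\Delta$. In particular these two complexes have isotopic regular neighborhoods.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the image of $w_1$ and $w_2$. After a small perturbation, the edges of $G$ at $u$ project along the $x$-axis to distinct rays in the $(y,z)$-plane. Arrange the same at $w$. Near either vertex, then, different edges lie in different half-planes bounded by the line through the vertex in the $x$-direction.

Choose a nowhere zero vector field $\xi$ near $e$ that is tangent to the level sets and equals $\bdd/\bdd x$ near $u$ and $w$. It is transverse to $e$, since $e$ is monotone. Put $e_1=e$ and $w_1=w$. Let $e_2$ be obtained by pushing $e$ a small distance along $\xi$. The distance is positive on the interior of $e$, is zero at $u$, and is zero at $w$ exactly when $w_1=w_2$. Let $\Delta$ be the disk swept out by the push.

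If $w_1\neq w_2$, place $w_2$ at the pushed end of $e$. Each edge at $w$ that belongs at $w_2$ is pushed in the $x$-direction along with it, by an amount that tapers to zero a short way along the edge. Every edge stays in its own half-plane, so no intersections are created. The push preserves $\pi$ and keeps $w_2$ on the critical segment if $w$ was on one. So the result is a lift of $G'$, and (1) and (2) hold. Letting the size of the push tend to zero gives (3).
\end{proof}

Suppose $G=G_0\cup A$, where $G_0$ is a connected graph and $A$ is a union of arcs that meet $G_0$, and one another, only at their ends. All the ends of $A$ lie on $G_0$. Call a lift of $G$ {\em unknotted} if the exterior of $G_0$ in $Y$ is a handlebody in which the arcs of $A$ are trivial.

\begin{prop}\label{prop:lift}
Let $q:\Lambda\to\Gamma$ be a full admissible quotient. Suppose $\Lambda\cup A$ is a graph over a subdivision of $\Gamma$, by a map that extends $q$, and that the image of $A$ contains no leaf. Then $\Lambda\cup A$ has an unknotted lift.
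\end{prop}

\begin{proof}
By Lemma \ref{lemma:stallings}, $\Lambda$ can be folded onto $\Gamma$. Perform these folds, leaving the edges of $A$ alone. The result is $\Gamma$ with the arcs $A$ attached.

Next, fold each arc away. Its first edge can be folded onto the edge of $\Gamma$ beneath it. This shortens the arc by one edge, or eliminates the arc if it had only one. In the end only $\Gamma$ remains. By Definition \ref{def:admissible}(3) and the hypothesis on $A$, an edge of $\Gamma$ that ends at a leaf has just one edge over it. So it takes part in none of these folds.

The lift of $\Gamma$ is unknotted. Undo the folds in reverse order by means of Lemma \ref{lemma:unfold}. We check that each step preserves unknottedness.

\smallskip
{\em Unfolding an arc.} Take $e_1$ to be the edge of $\Gamma$, so that $\Gamma$ does not move. If $w_1\neq w_2$, the effect is to slide one end of an arc along $e$, across the disk $\Delta$. This is an isotopy of the arc system in the exterior of $\Gamma$.

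If $w_1=w_2$, a new arc is created. It is parallel into the boundary of the exterior along $\Delta$, which misses the other arcs. By shrinking a neighborhood of $\Delta$ towards the boundary we can make it miss their disks of parallelism as well. So the enlarged system is trivial.

\smallskip
{\em Unfolding $G_0$.} Let $G_0'$ be the unfolded graph. By Lemma \ref{lemma:unfold}(3), the exterior of $G_0'\cup\Delta$, with the arcs in it, is homeomorphic to the exterior of $G_0$ with the arcs in it. If $w_1\neq w_2$, then $\Delta$ has a free side and collapses to $e_1\cup e_2$. So this pair is also the exterior of $G_0'$, with its arcs.

If $w_1=w_2$, the exterior of $G_0'$ is obtained from it by attaching a $1$-handle with cocore $\Delta$, along two disks that miss the arcs. The result is a handlebody. The disks of parallelism can be isotoped off the two attaching disks, so the arcs remain trivial.
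\end{proof}

\begin{theorem}\label{thm:main}
Let $(W,h)$ be a planar presentation with an arc system $A$, and let $\Lambda$ be the marked Reeb graph of $\bdd W$. Suppose $\Lambda$ has a full admissible quotient $\Lambda\to\Gamma$ that extends to a height-preserving map $\Lambda\cup A\to\Gamma$ under which $A$ misses the leaves. Then there are a planar presentation of a handlebody $W'$ and a trivial arc system $A'\subset W'$ such that $(W',A')$ has the same boundary as $(W,A)$.
\end{theorem}

\begin{proof}
Call a height {\em special} if it is that of a critical point of $h|\bdd W$ or $h|A$, or of an end of $A$. Subdivide both $\Gamma$ and $\Lambda\cup A$ at all points of special height. Then $\Lambda\cup A$ is a graph over $\Gamma$. Give it an unknotted lift, by Proposition \ref{prop:lift}.

We first make the function on $Y$ a Morse function. On each critical segment there is one marked vertex of $\Lambda$, say at $x=x_0$. Since special heights are distinct, every other vertex on the segment has one edge above it and one below. Push each such strand slightly off the segment, keeping it monotone. Then replace $\rho(x)$ by $\rho(x)+\epsilon(x-x_0)^2$, cutting off the new term away from the segment. For small $\epsilon$ this leaves a single nondegenerate critical point, located at the marked vertex, and all edges remain monotone. The critical points of $Y$ are now exactly the marked vertices of $\Lambda$.

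Let $W'$ be the exterior of $\Lambda$ in $Y$. Let $A'$ be the part of $A$ in $W'$, with its corners rounded. Then $W'$ is a handlebody and $A'$ is trivial. The function $h$ has no critical points on $W'$, and its regular level sets are spheres with holes. Take the neighborhood of $\Lambda$ to be the standard one, made of thin tubes along the edges. Its boundary then has one critical point for each vertex of $\Lambda$ of valence one or three, as follows.
\begin{itemize}
\item At an unmarked leaf, a tube ends in a regular level. A hole in a piece opens or closes, so this is an unmarked extremum.
\item At an unmarked trivalent vertex, two holes in the same piece come together. This is an unmarked saddle.
\item At a marked leaf, the end of the tube contains an extremum of $Y$. A disk piece appears or disappears, so this is a marked extremum.
\item At a marked trivalent vertex, two of the tubes enter the critical point from the two spheres that are joined there, by Definition \ref{def:admissible}(2). Two pieces are joined by a band, so this is a marked saddle.
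\end{itemize}
Thus the Reeb graph of $\bdd W'$ is $\Lambda$, with the correct marking. The special heights have changed only slightly, and we restore them by composing $h$ with a diffeomorphism of $\R$.

A Morse function with distinct critical values on a closed orientable surface is determined, up to height-preserving diffeomorphism, by its Reeb graph together with the heights (see \cite{K}). So there is a height-preserving diffeomorphism $\bdd W\to\bdd W'$ inducing the identity on $\Lambda$. Corresponding ends of $A$ and $A'$ lie on corresponding level circles, one end to a level. After rotating these circles we may assume that the diffeomorphism matches the ends. It then extends over the arcs, since corresponding arcs have the same sequence of critical values.
\end{proof}

\section{Heegaard reimbedding}\label{section:heegaard}

Let $V\subset S^3$ be generic. Each component $F$ of $\bdd V$ bounds a complementary component of $V$, and so has a marked Reeb graph $\Lambda_F$. The marking depends only on $(V,h|V)$, since it records on which side of each critical point $V$ lies.

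\begin{theorem}\label{thm:criterion}
A generic submanifold $V\subset S^3$ has a height-preserving reimbedding whose complement is a union of handlebodies if and only if, for each component $F$ of $\bdd V$, the marked graph $\Lambda_F$ has a full admissible quotient.
\end{theorem}

\begin{proof}
Suppose the reimbedding exists. The complementary handlebody bounded by the image of $F$ has a planar presentation with marked graph $\Lambda_F$. Its quotient is full, by Lemma \ref{lemma:full}(1).

Conversely, apply Theorem \ref{thm:main}, with no arcs, and then Lemma \ref{lemma:reglue}, to each complementary component in turn.
\end{proof}

This condition can be checked in finitely many steps. An admissible quotient is determined by saying which edges of $\Lambda_F$ are identified between each two consecutive critical heights, and folding decides whether the quotient is full. When the connectivity graph of the complement is a tree, the given quotient is automatically full. That is the case treated in \cite{SS}.

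For the applications we need the version with arcs.

\begin{theorem}\label{thm:links}
Let $V\subset S^3$ be generic, and let $L$ be a link in general position, each component of which meets $V$. Suppose that the closure of each component of $S^3-V$ either is a handlebody or has a fundamental group that does not map onto the free group of rank two. Then there is an embedding $f:V\cup L\to S^3$ such that
\begin{enumerate}
\item $f$ preserves height;
\item the closure of $S^3-f(V)$ is a union of handlebodies;
\item $f(L)$ meets each of these handlebodies in a trivial arc system.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ be the closure of a complementary component, and let $A=L\cap W$. By Lemma \ref{lemma:full}, the quotient $q:\Lambda\to\Gamma$ of $W$ itself is full. The map $W\to\Gamma$ extends $q$ over $A$. The arcs miss the leaves of $\Gamma$, because the preimage of a leaf in $W$ is a single critical point of $h|\bdd W$. Apply Theorem \ref{thm:main} and Lemma \ref{lemma:reglue}. The other complementary components, and the arcs in them, are carried along homeomorphically, so we can treat them one at a time.
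\end{proof}

\section{A handlebody with no Heegaard reimbedding}\label{section:example}

Knot groups do not map onto the free group of rank two, so Theorem \ref{thm:links} applies to every solid torus. In genus two there is an obstruction. We detect it by exhibiting a free quotient of the fundamental group onto which the boundary does not map; compare the work of Jaco and McMillan \cite{JM} on retractions of $3$-manifolds onto graphs. The point of the construction is that the height function of an arc can force it to follow a prescribed route.

\begin{theorem}\label{thm:example}
There is a generic genus two handlebody $H\subset S^3$ such that, for every height-preserving embedding $f:H\to S^3$, the closure of $S^3-f(H)$ is not a handlebody.
\end{theorem}

\begin{proof}
Rescale $h$ to have range $[-11,11]$. In a great $2$-sphere through the poles draw a graph $\Theta_+$ as follows. A vertical stem rises from height $0$ to a vertex at height $1$. From this vertex two otherwise disjoint arcs $b_1,b_2$ run to a common end at height $10$. Each arc consists of three monotone segments, with heights
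\[
b_1:\ 1\nearrow5\searrow3\nearrow10,\qquad\qquad
b_2:\ 1\nearrow8\searrow6\nearrow10.
\]
Let $V_+$ be the ball $\{h\geq\frac12\}$ with a thin neighborhood of $\Theta_+$ removed. Since $\Theta_+$ is planar, $V_+$ is a solid torus. Tilt its bottom face slightly, so that height increases from a single minimum towards the stem. Each nonempty regular level set of $V_+$ is then connected, being a sphere with some disks removed. Let $\Theta_-$, $a_1$, $a_2$ and $V_-$ be the reflections of $\Theta_+$, $b_1$, $b_2$ and $V_+$ in the level $0$.

Let $W_0$ be the closure of $S^3-(V_+\cup V_-)$, and let $\Gamma_0$ be the graph obtained by collapsing the components of its level sets. This graph is $\Theta_+\cup\Theta_-$ with a very short edge added at each turning point. Its fundamental group, based on the central edge, is free on $b=b_1b_2^{-1}$ and $a=a_1a_2^{-1}$.

Choose an embedded arc $\tau\subset W_0$ that starts on the top face of $V_-$ and proceeds as follows. It goes up the upper stem, along $b_1$, back along $b_2$ and down through the level $0$. It then follows $a_1$, returns along $a_2$, and rises to end on the bottom face of $V_+$. Let $H$ be the union of $V_+$, $V_-$ and a thin neighborhood of $\tau$, perturbed so that it is generic. This is a genus two handlebody. We may suppose that all turning heights, and the ends of all the short edges, are within $\frac14$ of the integers named above or their negatives.

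Let $f:H\to S^3$ be a height-preserving embedding, and let $W_0'$ be the closure of the complement of $f(V_+\cup V_-)$. Each regular level sphere meets $f(V_+\cup V_-)$ in a connected surface or not at all. In the first case the rest of the sphere consists of one disk for each boundary circle of that surface. Hence the graph obtained by collapsing level components of $W_0'$ is again $\Gamma_0$, with the same heights. The arc $f(\tau)$ projects to a path $\gamma$ in $\Gamma_0$. It has its ends on the central edge and has the same height function as $\tau$.

We claim that $\gamma$ represents $ba$. Its excursion above the level $0$ has heights
\[0\nearrow5\searrow3\nearrow10\searrow6\nearrow8\searrow0.\]
A monotone path in $\Gamma_0$ that covers the heights $[4,9]$ must traverse those heights on the last segment of $b_1$. So $\gamma$ first reaches height $9$ at a point $p_1$ of that segment. A monotone path that covers $[2,7]$ must traverse those heights on the first segment of $b_2$. So the final descent of the excursion passes height $7$ at a point $p_2$ of that segment.

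Before $p_1$ and after $p_2$ the excursion lies in $\{0\leq h\leq9\}$. Between $p_1$ and $p_2$ it lies in $\{h\geq\frac{11}{2}\}$. Both of these subgraphs of $\Gamma_0$ are trees, so the homotopy class of the excursion is determined. It is therefore the class $b$ of the corresponding part of $\tau$. By symmetry the second excursion represents $a$. This proves the claim.

Let $W'$ be the closure of $S^3-f(H)$. It is the exterior of an arc in $W_0'$, so the composition
\[\pi_1(W')\to\pi_1(W_0')\to\pi_1(\Gamma_0)=\langle a,b\rangle\]
is onto. The surface $\bdd W'$ consists of punctured copies of $\bdd V_-$ and $\bdd V_+$, joined by a tube along $f(\tau)$. The image of $\pi_1(\bdd W')$ is therefore generated by $a$ and $(ba)b(ba)^{-1}$.

Map $\langle a,b\rangle$ onto the symmetric group on three letters by $a\mapsto(12)$, $b\mapsto(23)$. Both of the generators just named go to $(12)$. So $\pi_1(\bdd W')\to\pi_1(W')$ is not onto, and $W'$ is not a handlebody.
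\end{proof}

\section{Knot width}\label{section:width}

Let $L$ be a link in general position with respect to $h$. Choose one level sphere between each two consecutive critical values of $h|L$, and count its intersections with $L$. The {\em width} of this position is the sum of these numbers \cite{G}, and its {\em trunk} is the largest of them \cite{O}. Its {\em bridge number} is the number of maxima of $h|L$. Minimizing over all positions of the link gives the invariants $w(L)$, $tr(L)$ and $b(L)$. For a given position, all three quantities depend only on the function $h|L$.

A link {\em contains} the tangle $T$ if some ball in $S^3$, with boundary transverse to the link, meets it in a copy of $T$.

\begin{theorem}\label{thm:replace}
Let $L$ be a link in general position. Let $B_1,\dots,B_m$ be disjoint balls, each with boundary transverse to $L$ and containing no component of $L$. Then the tangles $(B_i,L\cap B_i)$ can be replaced by trivial tangles in such a way that the resulting link has a position $L'$ admitting a height-preserving homeomorphism $L\to L'$.
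\end{theorem}

\begin{proof}
Isotope the balls, leaving $L$ invariant, so that they miss the poles and are in general position. Apply Theorem \ref{thm:links} to the closure $V$ of their complement, and put $L'=f(L)$. The new complementary handlebodies have spheres as boundaries, so they are balls. They meet $L'$ in trivial tangles, while $(f(V),L'\cap f(V))\cong(V,L\cap V)$. After a reflection of $S^3$ that preserves height, we may also assume that $f|V$ preserves orientation.
\end{proof}

\begin{cor}\label{cor:tangle}
If a link $L$ contains the tangle $T$, then some trivial closure of $T$ has width at most $w(L)$. The same holds for bridge number and for trunk. If $L$ is a knot and $T$ has at least one strand with ends on the boundary, the closure can be taken to be a knot.
\end{cor}

\begin{proof}
Put $L$ in a position that minimizes the invariant in question. Delete any components that lie in the ball complementary to $T$; this increases none of the three quantities. Now apply Theorem \ref{thm:replace} to that ball.
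\end{proof}

For a tangle $T$, let $w(T)$ be the least width of a trivial closure of $T$, and define $b(T)$ and $tr(T)$ similarly. By Corollary \ref{cor:tangle}, these are also the least values taken on all links that contain $T$. Applying the corollary to both sides of a sphere gives

\begin{cor}\label{cor:sum}
If a sphere divides a link $L$ into tangles $T_1$ and $T_2$, then
\[w(L)\geq\max\{w(T_1),w(T_2)\},\]
and likewise for bridge number and trunk.
\end{cor}

When the sphere meets the knot twice, each side has only one trivial closure. The inequality for width is then the one proved for connected sums in \cite{SS}, and by \cite{BT} it cannot be improved in general.

For spheres with more punctures, the corollary reduces a question about all links containing $T$ to a question about a single family. Here is an instance in which that family is understood.

\begin{cor}
Let $T$ be a Montesinos tangle, the sum of $k\geq3$ rational tangles each with denominator at least $2$. Then every link that contains $T$ has bridge number at least $k$, and this bound is attained.
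\end{cor}

\begin{proof}
A trivial closure of $T$ is obtained by adding one more rational tangle to the sum and closing up. It is either a Montesinos link of length $k$ or $k+1$, or a connected sum of $k$ two-bridge links. Length $k$ occurs when the added tangle is integral. Boileau and Zieschang \cite{BZ} proved that a Montesinos link of length $r\geq3$ has bridge number $r$. By Schubert's additivity theorem \cite{S}, the connected sum has bridge number $k+1$. So $b(T)=k$.
\end{proof}

Theorem \ref{thm:links} also gives a satellite inequality in every genus.

\begin{cor}\label{cor:satellite}
Let $K$ be a knot in a handlebody $H\subset S^3$. Suppose the fundamental group of the exterior of $H$ does not map onto the free group of rank two. Then there is an embedding $f:H\to S^3$, with $f(\bdd H)$ a Heegaard surface, such that $w(f(K))\leq w(K)$. The same holds for bridge number and for trunk.
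\end{cor}

\begin{proof}
Put $K$ in a minimizing position, carrying $H$ along. Isotope $H$, keeping $K$ fixed, until it is generic, and apply Theorem \ref{thm:links}.
\end{proof}

We do not know whether the hypothesis on the exterior is needed in Corollary \ref{cor:satellite}. Theorem \ref{thm:example} shows that it cannot be removed by reimbedding $H$ just as it lies. It leaves open the possibility that $H$ can first be moved, with the knot held fixed, to a position in which its boundary has a full admissible quotient.

\begin{thebibliography}{BT}

\bibitem[B1]{B1} R. Blair, \textit{Bridge number and Conway products}, Algebr. Geom. Topol. \textbf{10} (2010), 789--823.

\bibitem[B2]{B2} R. Blair, \textit{Bridge number and tangle products}, Algebr. Geom. Topol. \textbf{13} (2013), 1125--1141.

\bibitem[BT]{BT} R. Blair, M. Tomova, \textit{Width is not additive}, Geom. Topol. \textbf{17} (2013), 93--156.

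\bibitem[BZ]{BZ} M. Boileau, H. Zieschang, \textit{Nombre de ponts et g\'en\'erateurs m\'eridiens des entrelacs de Montesinos}, Comment. Math. Helv. \textbf{60} (1985), 270--279.

\bibitem[DZ]{DZ} D. Davies, A. Zupan, \textit{Natural properties of the trunk of a knot}, J. Knot Theory Ramifications \textbf{26} (2017), 1750080.

\bibitem[F]{F} R. H. Fox, \textit{On the imbedding of polyhedra in $3$-space}, Ann. of Math. \textbf{49} (1948), 462--470.

\bibitem[G]{G} D. Gabai, \textit{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem[GL]{GL} Q. Guo, Z. Li, \textit{Width of a satellite knot and its companion}, Algebr. Geom. Topol. \textbf{18} (2018), 1--13.

\bibitem[JM]{JM} W. Jaco, D. R. McMillan, Jr., \textit{Retracting three-manifolds onto finite graphs}, Illinois J. Math. \textbf{14} (1970), 150--158.

\bibitem[K]{K} E. V. Kulinich, \textit{On topologically equivalent Morse functions on surfaces}, Methods Funct. Anal. Topology \textbf{4} (1998), 59--64.

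\bibitem[L]{L} T. Li, \textit{Heegaard genus, degree-one maps, and amalgamation of $3$-manifolds}, arXiv:2007.14534.

\bibitem[O]{O} M. Ozawa, \textit{Waist and trunk of knots}, Geom. Dedicata \textbf{149} (2010), 85--94.

\bibitem[SS]{SS} M. Scharlemann, J. Schultens, \textit{$3$-manifolds with planar presentations and the width of satellite knots}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3781--3805.

\bibitem[S]{S} H. Schubert, \textit{\"Uber eine numerische Knoteninvariante}, Math. Z. \textbf{61} (1954), 245--288.

\bibitem[St]{St} J. R. Stallings, \textit{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\end{thebibliography}
\end{document}
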